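\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\title[Prey-taxis systems in every dimension]{Global existence and boundedness\\ for prey-taxis systems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\allowdisplaybreaks

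\begin{abstract}
This paper concerns the predator-prey system with prey-taxis
\begin{equation*}
\left\{
\begin{split}
\pa_t n &= \Delta n-\chi\na\cdot(n\na c)+\gamma nF(c)-\theta n,\\
\pa_t c &= D\Delta c-nF(c)+f(c)
\end{split}
\right.
\end{equation*}
in a smooth bounded domain of $\R^d$, where the functional response $F$ is concave and nondecreasing and $f$ is, for instance, logistic. It has been open whether strong taxis can cause blow-up when $d\ge3$. We prove that it cannot: classical solutions are global and uniformly bounded in every dimension, for all positive parameters and all regular nonnegative initial data. The same is shown for food chains of any length, and for the three-dimensional chemotaxis-Stokes system with a class of matrix-valued sensitivities whose rotational part may be arbitrarily large. The proof uses the weighted functional $\int n^pe^{(\beta c)^2}$ of the small-data theory without any smallness assumption. The resulting error term is supported where $c$ is not small, and we absorb it by a maximal function estimate derived from a Liouville theorem for ancient subsolutions.
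\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background \& literature review}

Predators that search more intensively where they have found food drift, as a population, towards higher prey density. Kareiva and Odell \cite{KO} derived this mechanism, called prey-taxis, from observations of ladybirds feeding on aphids. A standard form of their model (see \cite{LHL,JW}) is
\begin{equation}\label{PT}
\left\{
\begin{split}
\pa_t n &= \Delta n-\chi\na\cdot(n\na c)+\gamma nF(c)-\theta n,\\
\pa_t c &= D\Delta c-nF(c)+f(c),\qquad x\in\Omega,\ t>0,
\end{split}
\right.
\end{equation}
with no-flux conditions on the boundary of $\Omega\subset\R^d$. Here $n$ and $c$ are the densities of predators and prey, $\chi$ is the strength of the taxis, $\gamma$ and $\theta$ are the conversion and death rates, and $f$ describes the growth of the prey. The usual functional responses are $F(c)=c$ (Lotka-Volterra), $F(c)=c/(1+c)$ (Holling II) and $F(c)=1-e^{-c}$ (Ivlev).

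The basic question is whether the taxis term can make $n$ blow up. The prey density is bounded by the maximum principle. This bound, however, is invariant under the natural scaling of the system, and the first equation contains no superlinear damping. Wu et al.\ \cite{WSW} obtained bounded solutions in every dimension for small $\chi$. Jin and Wang \cite{JW} removed the smallness for $d=2$ and concave increasing $F$ by an entropy identity, which does not control enough regularity when $d\ge3$. In three dimensions, Winkler \cite{W17} constructed global weak solutions for a system of this type. The recent work \cite{TW} on a related model still needs weak taxis when $d\geq3$. For the food chain with three species, global classical solutions were obtained by Jin et al.\ \cite{JWW} in the plane. As far as we know, global classical solvability of \eqref{PT} for $d\ge3$ and arbitrary $\chi$ has remained open.

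Without its growth and death terms, \eqref{PT} is the chemotaxis-consumption system, which Tuval et al.\ \cite{Tuval} coupled to a fluid. For a long time the classical theory in dimensions $d\ge 3$ required a small signal; see Tao \cite{Tao}, Chae et al.\ \cite{CKL} and, for the self-consistent coupling, Carrillo et al.\ \cite{CPX}. Very recently Shi, Wang and Yang removed this restriction for $\chi=D=1$ and $F(c)=c$, with Stokes coupling in $\R^3$ \cite{SWY1} and without fluid in bounded domains of any dimension \cite{SWY2}. These are the results closest to ours. They concern a scalar sensitivity, contain no population kinetics, and give bounds on finite time intervals.

Bacteria swimming near a surface drift at an angle to the signal gradient, which leads to matrix-valued sensitivities \cite{XO}. For these, the three-dimensional theory provides generalized solutions \cite{W15a}, classical solutions for small data \cite{CL}, and bounded weak solutions under porous medium diffusion \cite{W15b}. We know of no large-data classical theory with linear diffusion and unsaturated rotational flux when $d\ge3$.

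\subsection{Main results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary and outer normal $\nu$. We study the food chain with $\ell\ge1$ levels of predators
\begin{equation}\label{FC}
\left\{
\begin{split}
\pa_t v_0&=D_0\Delta v_0+f(v_0)-v_1F_1(v_0),\\
\pa_t v_i&=D_i\Delta v_i-\chi_i\na\cdot(v_i\na v_{i-1})+\gamma_iv_iF_i(v_{i-1})-v_ih_i(v_i)-v_{i+1}F_{i+1}(v_i)
\end{split}
\right.
\end{equation}
for $1\le i\le\ell$. Here $v_{\ell+1}:=0$, and $\pa_\nu v_i=0$ on $\pa\Omega$ for all $i$. System \eqref{PT} is the case $\ell=1$, $h_1\equiv\theta$. We also study the chemotaxis-Stokes system
\begin{equation}\label{CS}
\left\{
\begin{split}
\pa_t n+\bfu\cdot\na n&=\Delta n-\na\cdot\big(nS(x,c)\na c\big),\\
\pa_t c+\bfu\cdot\na c&=D\Delta c-nF(c),\\
\pa_t\bfu+\na P&=\Delta\bfu-n\na\phi,\qquad \na\cdot\bfu=0,
\end{split}
\right.
\end{equation}
with $\pa_\nu n=\pa_\nu c=0$ and $\bfu=0$ on $\pa\Omega$. Our hypotheses are the following.
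\begin{enumerate}
\item[(\textbf{A}):] $D_i>0$ and $\chi_i,\gamma_i\ge0$. The functions $f,h_i,F_i\in C^2([0,\infty))$ satisfy $f(0)=0$, $f(s)\le0$ for all large $s$, $h_i\ge0$, and
\[
F_i(0)=0,\qquad F_i>0\ \text{ on }(0,\infty),\qquad F_i'\ge0,\qquad F_i''\le0.
\]
\item[(\textbf{B}):] $D>0$, and $\chi,F\in C^2([0,\infty))$ satisfy $\chi>0$ and
\[
F(0)=0,\qquad F>0\ \text{ on }(0,\infty),\qquad (\chi F)'\ge0,\qquad (F/\chi)''\le0.
\]
\item[(\textbf{C}):] $S\in C^2(\overline\Omega\times[0,\infty);\R^{d\times d})$ has the form
\[
S(x,c)=\chi(c)\sB(x)+\sA(x,c),
\]
with $\sB$ symmetric positive semidefinite and $\sA$ skew-symmetric. On $\pa\Omega$, the normal $\nu$ is an eigenvector of $\sB$, and $\sA\nu=0$.
\end{enumerate}
By the last condition, $\pa_\nu c=0$ implies $\nu\cdot S\na c=0$, so the boundary conditions in \eqref{CS} are of no-flux type.

We first classify the objects that arise by magnifying a solution. Write $Q_R:=B_R(0)\times(-R^2,0)$.

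\begin{definition}[Ancient subsolution]\label{def}
A pair $(n,c)$ of nonnegative functions on $\R^d\times(-\infty,0]$ is an ancient subsolution if
\begin{itemize}
\item[(i)] $c$ is bounded, $c$ and $\na c$ are continuous, and for every $R>0$ we have $c\in W^{2,1}_2(Q_R)$, $n\in L^\infty(Q_R)$ and $\na n\in L^2(Q_R)$;
\item[(ii)] in the sense of distributions in $\R^d\times(-\infty,0)$,
\begin{equation}\label{anc}
\pa_tn\le\Delta n-\na\cdot\big(nS(c)\na c\big),\qquad \pa_tc=D\Delta c-nF(c).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}[Liouville theorem]\label{liouville}
Let $d\ge2$ and assume $(\mathbf B)$. Let $S(c)=\chi(c)\sB+\sA(c)$, where $\sB$ is a constant symmetric positive semidefinite matrix and $\sA\in C^1([0,\infty);\R^{d\times d})$ is skew-symmetric. Let $(n,c)$ be an ancient subsolution such that, for some $C,k\ge0$,
\begin{equation}\label{growth}
\iint_{Q_R}n\le CR^k\qquad\text{for all }R\ge1.
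\end{equation}
Then either $c\equiv0$, or $n=0$ a.e.\ and $c$ is constant.
\end{theorem}

\begin{remark}\label{rem-growth}
Condition \eqref{growth} cannot be omitted. Take $S=0$, $F(c)=c$, $D=1$ and $\xi=x_1+t$. Then $n=e^\xi$ and $c=e^{\xi/2}K_1(2e^{\xi/2})$, with $K_1$ the modified Bessel function, solve \eqref{anc}, and $c$ is bounded.
\end{remark}

Our main result answers the question raised above, for chains of any length. Uniqueness is always meant in the classes of Lemma \ref{local}.

\begin{theorem}[Global existence and boundedness for prey-taxis]\label{chain}
Let $d\ge2$, $\ell\ge1$, and assume $(\mathbf A)$. For all nonnegative initial data in $W^{1,\infty}(\Omega)$, system \eqref{FC} has a unique global nonnegative classical solution. If $\inf h_i>0$ for $1\le i\le\ell$, or if $f\le0$, then
\[
\sup_{t\ge1}\ \sum_{i=0}^\ell\|v_i(t)\|_{W^{1,\infty}(\Omega)}<\infty .
\]
\end{theorem}

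The same estimates apply in the presence of a fluid and of rotational flux.

\begin{theorem}[Global existence and boundedness with rotational flux]\label{stokes}
Let $d=3$, $\phi\in C^2(\overline\Omega)$, and assume $(\mathbf B)$ and $(\mathbf C)$. Let $n(0),c(0)\in W^{1,\infty}(\Omega)$ be nonnegative, and let $\bfu(0)\in H^2(\Omega)\cap H_0^1(\Omega)$ be divergence free. Then \eqref{CS} has a global classical solution with $n,c\geq 0$, the triple $(n,c,\bfu)$ is unique, and
\[
\sup_{t\ge1}\Big(\|n(t)\|_{L^\infty(\Omega)}+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|\bfu(t)\|_{L^\infty(\Omega)}\Big)<\infty .
\]
For the fluid-free system, that is, the first two equations with $\bfu\equiv0$, the same holds in every dimension $d\ge2$.
\end{theorem}

\begin{remark}
In three dimensions, $(\mathbf C)$ with $\chi\equiv1$ allows $S\xi=a(x)\xi+\mathbf e(x,c)\times\xi$, where $a\ge0$ and $\mathbf e$ is a field of any size that is normal on $\pa\Omega$. Our results do not cover arbitrary bounded matrices $S$, nor nonconcave responses such as Holling III in \eqref{FC}. The bounds come from a compactness argument and are not explicit.
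\end{remark}

\subsection{Main ideas and structure of the paper}

Our starting point is the weighted estimate in Carrillo, Peng and Xiang \cite[Lemma 4.1]{CPX}, which goes back to \cite{W10,Tao,CKL}. For $g(c)=e^{(\beta c)^2}$, the convexity of $g$ absorbs all taxis terms in $\frac{d}{dt}\int n^pg(c)$ as long as $c$ is small. We keep this weight and drop the smallness. We also keep the consumption term, which the small-data argument discards. Up to lower order terms, the result is
\begin{equation}\label{idea}
\frac{d}{dt}\int_\Omega n^pg(c)+\frac1C\int_\Omega H^{p+1}\le C\int_{\{c\ge\delta\}}\big(n+|\na c|^2\big)^{p+1},\qquad H:=nF(c)+|\na n^{\frac p2}|^{\frac2{p+1}},
\end{equation}
for some $\delta>0$. We then prove that for every $\eta>0$,
\begin{equation}\label{idea2}
n+|\na c|^2\le\eta H^*+C_\eta\qquad\text{on }\{c\ge\delta\},
\end{equation}
where $H^*$ is a parabolic $L^p$ maximal function of $H$. By the maximal theorem, the right-hand side of \eqref{idea} is then absorbed after integration in time.

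If \eqref{idea2} failed, rescaling would produce a counterexample to Theorem \ref{liouville}; the gradient term in $H$ supplies the growth condition \eqref{growth}. Growth terms, fluid transport and boundary curvature disappear in this limit. Since only an inequality is required of $n$, all losses of predators can be discarded, and this permits an induction along the food chain. Deriving bounds from Liouville theorems is the method of Gidas and Spruck \cite{GS}. Absorbing a small multiple of a maximal function is familiar from linear $L^p$ theory \cite{Kr}.

Theorem \ref{liouville} rests on a local form of the entropy of \cite{DLM,W12}. To treat matrices, we use a directional Fisher information for the symmetric part of $S$, the identity $\na\cdot(\sA(c)\na c)=0$ for the skew part, and a second convex weight. Three ideas in our argument appear earlier, at a putative blow-up point, in \cite{SWY1,SWY2}: the rescaled signal converges to a constant, the local entropy estimate is insensitive to the size of the density, and a weighted estimate handles the region where the signal is small. We do not use the results of those papers.

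Section \ref{sec:pre} collects standard facts. Theorem \ref{liouville} is proved in Section \ref{sec:liou}, the estimates \eqref{idea} and \eqref{idea2} in Section \ref{sec:apriori}, and Theorems \ref{chain} and \ref{stokes} in Section \ref{sec:global}.

\subsection{Notation}
For $z=(x,t)$ we set $Q_r(z):=B_r(x)\times(t-r^2,t)$. The heat kernel of $\pa_t-D\Delta$ in $\R^d$ is $G_D$, and $*$ denotes space-time convolution. Matrices carry the operator norm. A function $w$ on $\Omega\times(0,T^*)$ belongs to $L^s_{\rm ul}$ if its norms in $L^s(\Omega\times I)$ are bounded uniformly over the intervals $I\subset(0,T^*)$ of length at most one. The constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:pre}

We begin with two local estimates for linear equations. They are uniform under dilation, because magnifying $\Omega$ only flattens its boundary. For a domain $\cO$ we write $Q_R^\cO:=Q_R\cap(\cO\times\R)$.

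\begin{lemma}[Chapters VI and VII in \cite{Lie}; Chapters II--IV in \cite{LSU}]\label{linear}
Let $R,K,D>0$, $p>d+2$ and $\alpha=1-\frac{d+2}p$. There exist $C,r_*>0$ such that the following holds for $\cO=(\Omega-x_0)/r$, whenever $x_0\in\overline\Omega$ and $0<r\le r_*$.
\begin{itemize}
\item[(i)] If $c\in C^{2,1}(\overline{Q^\cO_{2R}})$ satisfies $|\pa_tc-D\Delta c|\le K|\na c|+w$, and $\pa_\nu c=0$ on $\pa\cO$, then
\[
\|c\|_{W^{2,1}_p(Q_R^\cO)}+\|(c,\na c)\|_{C^{\alpha,\alpha/2}(\overline{Q_R^\cO})}\le C\big(\|c\|_{L^\infty(Q_{2R}^\cO)}+\|w\|_{L^p(Q^\cO_{2R})}\big).
\]
\item[(ii)] If $0\le n\in C^{2,1}(\overline{Q^\cO_{2R}})$ satisfies $\pa_tn\le\na\cdot(\na n-n\mathbf b)+Kn$ with $|\mathbf b|\le K$, and $(\na n-n\mathbf b)\cdot\nu=0$ on $\pa\cO$, then
\[
\|n\|_{L^\infty(Q_R^\cO)}+\|\na n\|_{L^2(Q_R^\cO)}\le C\|n\|_{L^1(Q^\cO_{2R})}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}[Chapter I in \cite{St}]\label{maximal}
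The parabolic maximal operator
\[
\mathcal Mh(z):=\sup_{r>0}r^{-d-2}\iint_{Q_r(z)}|h|
\]
is bounded on $L^s(\R^{d+1})$ for $1<s<\infty$.
\end{lemma}

Next we recall the local theory. Let $\mathcal A$ denote the Stokes operator.

\begin{lemma}[Local well-posedness]\label{local}
Under the assumptions of Theorem \ref{chain} or Theorem \ref{stokes}, there is a maximal time $T^*\in(0,\infty]$ and a unique solution in $C([0,T^*);X)$ that is classical in $\overline\Omega\times(0,T^*)$. Here
\[
X=W^{1,2d}(\Omega)^{\ell+1}\ \text{ for \eqref{FC}},\qquad X=C(\overline\Omega)\times W^{1,2d}(\Omega)\times D(\mathcal A^{7/8})\ \text{ for \eqref{CS}},
\]
and the last factor is omitted in the fluid-free case. The components $v_i$, $n$ and $c$ are nonnegative. If $T^*<\infty$, then the solution is unbounded in $X$.
\end{lemma}

\begin{proof}
The diffusion matrix of \eqref{FC} is triangular with positive constant diagonal, so Amann's theory \cite{Am} applies, as in \cite{JW,JWW}. For \eqref{CS} one uses the contraction argument of \cite[Lemma 2.1]{W12}. The sensitivity enters that argument only through its regularity and through $\nu\cdot S\na c=0$ on $\pa\Omega$. Nonnegativity follows from the maximum principle for each scalar equation.
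\end{proof}

\begin{lemma}\label{basic}
{\rm(i)} For \eqref{FC}, the function $v_0$ is bounded. The masses $\|v_i(t)\|_{L^1(\Omega)}$ are bounded on $(0,T^*)$ if $T^*<\infty$, if $f\le0$, or if $\inf h_i>0$ for all $i$.

{\rm(ii)} For \eqref{CS}, the mass of $n$ is conserved, $c\le\|c(0)\|_{L^\infty(\Omega)}$, and for $0<t<T^*$,
\begin{equation}\label{fluid}
\|\bfu(t)\|_{L^\infty}\le C\Big(1+\sup_{s\le t}\|n(s)\|_{L^{7/4}}\Big),\qquad
\|\mathcal A^{7/8}\bfu(t)\|_{L^2}\le C\Big(1+\sup_{s\le t}\|n(s)\|_{L^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $v_0$ and $c$ follow by comparison with constants, and mass conservation follows by integration. With $\mu_0=1$ and $\mu_i=\mu_{i-1}/(1+\gamma_i)$ we have
\[
\frac d{dt}\sum_{i=0}^\ell\mu_i\int_\Omega v_i\le\int_\Omega f(v_0)-\sum_{i=1}^\ell\mu_i\int_\Omega v_ih_i(v_i),
\]
which gives (i) because $v_0$ is bounded.

For $1<s<\infty$, the Stokes semigroup on solenoidal $L^s$ fields satisfies $\|\mathcal A^{7/8}e^{-t\mathcal A}\|\le Ct^{-7/8}e^{-t/C}$, and the domain of $\mathcal A^{7/8}$ embeds into $L^\infty$ when $\frac74>\frac3s$; see \cite{G81,G85}. Duhamel's formula with $s=\frac74$ and $s=2$ gives \eqref{fluid}.
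\end{proof}

Finally, $F/\chi$ is concave, vanishes at zero and is positive elsewhere. Hence $(\mathbf B)$ implies that for every $M>0$,
\begin{equation}\label{Flin}
C_M^{-1}s\le F(s)\le C_Ms\qquad\text{for }0\le s\le M.
\end{equation}

\section{Liouville theorem}\label{sec:liou}

In this section $(n,c)$ is as in Theorem \ref{liouville}, and we assume $V:=\sup c>0$. Unless stated otherwise, constants depend only on $d,D,V,F,\chi$ and $S$.

Since $c$ is a bounded subsolution of the heat equation,
\begin{equation}\label{mean}
c(x_0,t_0)\le\int_{\R^d}G_D(x_0-x,t_0-t)\,c(x,t)\,dx\qquad\text{for }t<t_0\le0.
\end{equation}
Moreover $c>0$ everywhere. Indeed, by \eqref{Flin}, $c$ solves a linear equation with a locally bounded potential. If $c(x_0,t_0)=0$, the strong maximum principle gives $c=0$ for $t<t_0$, and then $c\equiv0$ by \eqref{mean}.

The rescaled pair
\[
n_R(x,t):=R^2n(Rx,R^2t),\qquad c_R(x,t):=c(Rx,R^2t)
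\]
is again an ancient subsolution, with the same $V$. We measure its size by the scale-invariant quantity
\[
\cE(R):=R^{-d}\iint_{Q_R}\Big(n+\frac{|\na c|^2}c\Big).
\]
We also set $q:=1+\frac2d\in(1,2]$.

\subsection{A local entropy inequality}

The following estimate is linear in $E$, whether $E$ is large or small. Both regimes will be used.

\begin{lemma}\label{entropy}
With $E:=2^d\cE(2)$, we have
\begin{equation}\label{ent}
\|n\|_{L^q(Q_1)}+\iint_{Q_1}\Big(n|\na c|^2+\frac{|\na c|^4}{c^3}\Big)\le CE.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $E>0$. Choose $L\ge1$ such that on $(0,V]$,
\begin{equation}\label{L}
|S(s)|\le L,\qquad \frac{F(s)}s\le L,\qquad \frac{F'(s)}s-\frac{F(s)}{2s^2}\ge-L.
\end{equation}
This is possible because the last expression equals $F'(0)/(2s)+O(1)$ and $F'(0)\ge0$.

Let $0\le\zeta\le1$ be smooth, equal to one on $Q_1$ and zero near the parabolic boundary of $Q_2$. Put $\psi=\zeta^4$, so that $|\pa_t\psi|+|\Delta\psi|\le C\zeta^2$ and $|\na\psi|\le C\zeta^3$. Testing $(\pa_t-D\Delta)c^2\le-2D|\na c|^2$ with $\psi$ gives
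\begin{equation}\label{cacc}
\iint_{Q_2}\psi|\na c|^2\le C.
\end{equation}

In Steps 1--3, $\tau$ is almost any time in $(-4,0)$, and double integrals extend over $Q_2\cap\{t<\tau\}$. The inequality for $n$ is multiplied only by nonnegative functions. This is justified by mollifying it in $(x,t)$, since $n$ is locally bounded and $\na n$ is locally square integrable.

\medskip
\textbf{Step 1}: Entropy of the density.

Let $N:=n+E$ and $\Phi(n):=N\ln(N/E)-n\ge0$. Then $\Phi'=\ln(N/E)\ge0$ and $\Phi''=1/N$. Testing with $\Phi'(n)\psi$ yields
\[
\int\Phi\psi\Big|_{t=\tau}+\iint\psi\frac{|\na n|^2}N\le\iint\Phi\,(\pa_t\psi+\Delta\psi)+\iint\psi\frac nN\na n\cdot S\na c+\iint n\Phi'\,\na\psi\cdot S\na c.
\]
We write $\frac nN=1-\frac EN$. Skew-symmetry gives $\na\cdot(\sA(c)\na c)=0$, and therefore
\[
\iint\psi\,\na n\cdot S\na c=\iint\psi\chi\,\na n\cdot\sB\na c-\iint n\,\na\psi\cdot\sA\na c.
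\]
Also $\frac EN|\na n\cdot S\na c|\le\frac{|\na n|^2}{4N}+L^2E|\na c|^2$. Using \eqref{cacc}, we obtain
\begin{equation}\label{e1}
\frac34\iint\psi\frac{|\na n|^2}N\le\iint\psi\chi\,\na n\cdot\sB\na c+CE+C\iint\Big(\zeta^2\Phi+\zeta^3n(1+\Phi')|\na c|\Big).
\end{equation}

\medskip
\textbf{Step 2}: Directional Fisher information.

Since $\na(nF(c))\in L^2(Q_R)$ for all $R$, we have $\na c\in W^{2,1}_2(Q_R)$ for all $R$. Let $\sigma\in C^2((0,V])$ be positive, let $e$ be a unit vector, and write $c_e=e\cdot\na c$ and $n_e=e\cdot\na n$. With $\sigma=\sigma(c)$, the chain rule gives
\begin{equation}\label{fisher}
\begin{split}
(\pa_t-D\Delta)\frac{c_e^2}{2\sigma}={}&-D\sigma\Big|\na\frac{c_e}\sigma\Big|^2+\frac{D\sigma''}{2\sigma^2}\,c_e^2|\na c|^2\\
&-\frac F\sigma\,n_ec_e-\Big(\frac{F'}\sigma-\frac{F\sigma'}{2\sigma^2}\Big)nc_e^2 .
\end{split}
\end{equation}

First take $\sigma=F/\chi$. Then $\sigma''\le0$, and the last bracket equals $(\chi F)'/(2F)\ge0$. We sum \eqref{fisher} over an orthonormal eigenbasis of $\sB$, with the eigenvalues as weights, and test with $\psi$. Since $\sigma(c)\ge c/C$, the terms containing derivatives of $\psi$ are at most $CE$. Hence
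\begin{equation}\label{e2}
\iint\psi\chi\,\na n\cdot\sB\na c\le CE.
\end{equation}

Next take $\sigma(c)=c$ and sum over the coordinate directions. By \eqref{L},
\begin{equation}\label{e3}
D\iint\psi c|\na^2\ln c|^2\le L\iint\psi\big(|\na n||\na c|+n|\na c|^2\big)+CE.
\end{equation}

\medskip
\textbf{Step 3}: A convex weight.

Set
\[
\omega(c):=\frac{D}{16(1+D)^2}\,e^{2L(c-V)/D},\qquad\text{so that}\qquad L\omega'=\frac D2\omega'',\quad (1+D)^2(\omega')^2\le\frac D{16}\omega''.
\]
We test the inequality for $n$ with $\omega(c)\psi$, insert the equation for $c$, and drop the nonpositive term $-\psi n^2F\omega'$. The terms without derivatives of $\psi$ are
\[
\iint\psi\Big(-(1+D)\omega'\,\na n\cdot\na c+n\omega'\,\na c\cdot S\na c-Dn\omega''|\na c|^2\Big).
\]
After one more integration by parts in $-\iint\omega\na n\cdot\na\psi$, we get
\begin{equation}\label{e4}
\begin{split}
\int n\omega\psi\Big|_{t=\tau}+\frac D2\iint\psi\omega''n|\na c|^2\le{}&(1+D)\iint\psi\omega'|\na n||\na c|\\
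&+C\iint\big(\zeta^2n+\zeta^3n|\na c|\big).
\end{split}
\end{equation}

\medskip
\textbf{Step 4}: Absorption.

Fix $b>0$ with $b^2L^2+bL\le\frac D{16}\omega''(0)$. We add \eqref{e1}, \eqref{e4} and $b$ times \eqref{e3}, and use \eqref{e2}. By Young's inequality,
\begin{align*}
\big((1+D)\omega'+bL\big)|\na n||\na c|+bLn|\na c|^2&\le\frac{|\na n|^2}{2N}+\frac D8\omega''(n+E)|\na c|^2,\\
C\zeta^3n(1+\Phi')|\na c|&\le\frac D8\psi\omega''n|\na c|^2+C\zeta^2n(1+\Phi')^2.
\end{align*}
The term containing $E|\na c|^2$ is controlled by \eqref{cacc}. Put $\rho:=N/E\ge1$ and $a:=\frac1{d+2}$. Then $\Phi+n(1+\Phi')^2\le CE\rho^{1+a}$. Dividing by $E$, we find that the finite quantity
\[
Y:=\esssup_{-4<t<0}\int\psi\rho+\iint_{Q_2}\psi|\na\sqrt\rho|^2+\frac1E\iint_{Q_2}\psi\big(n|\na c|^2+c|\na^2\ln c|^2\big)
\]
satisfies $Y\le C+C\iint_{Q_2}\zeta^2\rho^{1+a}$.

By the definition of $E$ we have $\iint_{Q_2}\rho\le C$. The parabolic Sobolev inequality for $\zeta^2\sqrt\rho$ therefore gives $\|\psi\rho\|_{L^q(Q_2)}\le C(1+Y)$. Since $\frac12+a+\frac1{2q}=1$, H\"older's inequality yields
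\[
\iint_{Q_2}\zeta^2\rho^{1+a}=\iint_{Q_2}\rho^{\frac12+a}(\psi\rho)^{\frac12}\le\Big(\iint_{Q_2}\rho\Big)^{\frac12+a}\|\psi\rho\|_{L^q(Q_2)}^{\frac12}\le C(1+Y)^{\frac12}.
\]
Thus $Y\le C$, which bounds the first two terms in \eqref{ent}.

For the third, let $\mathbf p=\na\ln c$. At almost every time,
\[
\int\psi c|\mathbf p|^4=-\int c\,\na\cdot\big(\psi|\mathbf p|^2\mathbf p\big)\le\frac12\int\psi c|\mathbf p|^4+C\int\psi c|\na\mathbf p|^2+C\int\zeta^2c|\mathbf p|^2.
\]
Integration in time gives $\iint_{Q_2}\psi c|\mathbf p|^4\le CE$.
\end{proof}

\subsection{Decay across scales}

\begin{lemma}\label{decay}
There exist $\vartheta\in(0,\frac12)$ and $\ep>0$ such that
\[
2^d\cE(2)+\iint_{Q_1}(V-c)\le\ep\qquad\text{implies}\qquad\cE(\vartheta)\le\tfrac12\cE(2).
\]
\end{lemma}

\begin{proof}
Let $E=2^d\cE(2)$ with $0<E\le\ep\le1$. The constants below are independent of $\vartheta$ and $\ep$. We use repeatedly that $G_D$ and $\na G_D$ belong to $L^1(\R^d\times(0,1))$.

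\medskip
\textbf{Step 1}: The density.

By \eqref{ent}, the integral of $n$ over $Q_1\cap\{n>E^{3/4}\}$ is at most $CE^{q-\frac3{2d}}=CE^{1+\frac1{2d}}$. Splitting $Q_1$ accordingly and using the Cauchy-Schwarz inequality, we obtain
\[
\iint_{Q_1}n|\na c|\le E^{\frac34}\iint_{Q_1}|\na c|+CE^{\frac12+\frac1{4d}}\Big(\iint_{Q_1}n|\na c|^2\Big)^{\frac12}\le CE^{1+\frac1{4d}}.
\]
Hence $\tilde n:=-\na\cdot G_1*(\mathbf 1_{Q_1}nS\na c)$ satisfies $\|\tilde n\|_{L^1(Q_1)}\le CE^{1+\frac1{4d}}$. The function $n-\tilde n$ is a subsolution of the heat equation in $Q_1$. Therefore $n-\tilde n\le C\|n-\tilde n\|_{L^1(Q_1)}\le CE$ a.e.\ in $Q_{1/2}$, and
\begin{equation}\label{d1}
\iint_{Q_\vartheta}n\le C\vartheta^{d+2}E+CE^{1+\frac1{4d}}.
\end{equation}

\medskip
\textbf{Step 2}: The gradient of $c$.

Let $\tilde c:=G_D*(\mathbf 1_{Q_1}nF(c))$. By \eqref{ent}, $\|\tilde c\|_{L^q(Q_1)}+\|\na\tilde c\|_{L^q(Q_1)}\le CE$. The function $h:=c+\tilde c$ solves $\pa_th=D\Delta h$ in $Q_1$. Interior estimates give, for small $\ep$,
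\[
|\na h|\le C\|\na h\|_{L^1(Q_1)}\le CE^{\frac12},\qquad|h-V|\le C\ep\le\frac V4\qquad\text{in }Q_{1/2}.
\]
In particular $\iint_{Q_{1/2}}|\na\tilde c|^4\le CE$, again by \eqref{ent}. Splitting at $|\na\tilde c|=E^{-1/d}$, we find
\[
\iint_{Q_{1/2}}|\na\tilde c|^2\le CE^{-\frac{2-q}d}E^q+CE^{\frac2d}E\le CE^{1+\frac1d}.
\]
On $Z:=Q_{1/2}\cap\{c<V/2\}$ we have $\tilde c\ge V/4$. Thus $|Z|\le CE^q$, and
\[
\iint_Z\frac{|\na c|^2}c\le\Big(\iint_{Q_1}\frac{|\na c|^4}{c^3}\Big)^{\frac12}\big(V|Z|\big)^{\frac12}\le CE^{1+\frac1d}.
\]
Outside $Z$ we use $|\na c|^2/c\le C(|\na h|^2+|\na\tilde c|^2)$. Together with \eqref{d1}, these estimates give
\[
\cE(\vartheta)\le C\big(\vartheta^2+\vartheta^{-d}\ep^{\frac1{4d}}\big)\cE(2).
\]
It remains to choose first $\vartheta$ and then $\ep$ small.
\end{proof}

We now show that the hypothesis of Lemma \ref{decay} holds at all large scales.

\begin{proof}[Proof of Theorem \ref{liouville}]
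\textbf{Step 1}: $\kappa(R):=\iint_{Q_2}(V-c_R)$ tends to zero as $R\to\infty$.

Given $\eta>0$, choose $(x_0,t_0)$ with $V-c(x_0,t_0)\le\eta$, and fix $s\in(-4,0)$. For large $R$ we have $G_D(x_0-x,t_0-R^2s)\ge C_s^{-1}R^{-d}$ on $B_{2R}$, with $C_s$ independent of $\eta$. By \eqref{mean},
\[
\limsup_{R\to\infty}\int_{B_2}\big(V-c_R(\cdot,s)\big)\le C_s\eta.
\]
We let $\eta\to0$ and apply dominated convergence in $s$.

\medskip
\textbf{Step 2}: $\cE(R)$ tends to zero as $R\to\infty$.

We first check that $\cE$ grows at most polynomially. We have
\[
(\pa_t-D\Delta)(c\ln c)=-D\frac{|\na c|^2}c-nF(c)(1+\ln c),
\]
and both $c\ln c$ and $F(c)(1+\ln c)$ are bounded. Testing this identity for $(n_R,c_R)$ with the cutoff $\psi$ gives $\cE(R)\le C+C\iint_{Q_2}n_R$. By \eqref{growth}, $\cE(R)\le C_0R^k$ for $R\ge1$ and some $C_0$.

Now let $\tau\in(0,1)$ and $Z:=Q_1\cap(\{c_R<V/2\}\cup\{t>-\tau\})$. Then $|Z|\le C(\kappa(R)+\tau)$. Lemma \ref{entropy} for $(n_R,c_R)$ and H\"older's inequality give
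\[
\iint_Z\Big(n_R+\frac{|\na c_R|^2}{c_R}\Big)\le C\cE(2R)|Z|^{\frac2{d+2}}+C\cE(2R)^{\frac12}|Z|^{\frac12}.
\]
To estimate the integral over $Q_1\setminus Z$, we use the identity
\[
(\pa_t-D\Delta)(V^2-c_R^2)=2D|\na c_R|^2+2n_Rc_RF(c_R).
\]
We test it with a nonnegative function in $C_c^\infty(Q_2)$ that equals one on $B_1\times(-1,-\tau)$. Since $c_R\ge V/2$ on $Q_1\setminus Z$, that integral is at most $C_\tau\kappa(R)$. Altogether,
\[
\cE(R)\le C\big(\kappa(R)+\tau\big)^{\frac2{d+2}}\big(1+\cE(2R)\big)+C_\tau\kappa(R).
\]
Choose $\tau$ small and then $R$ large. For every $\eta\in(0,2^{-k-1})$ we obtain $R_\eta\ge1$ such that $\cE(R)\le\eta(1+\cE(2R))$ for $R\ge R_\eta$. Iterating $j$ times gives
\[
\cE(R)\le2\eta+C_0(2^k\eta)^jR^k\qquad\text{for }R\ge R_\eta.
\]
Letting $j\to\infty$ proves the claim.

\medskip
\textbf{Step 3}: Conclusion.

By Steps 1 and 2, Lemma \ref{decay} applies to $(n_R,c_R)$ for all large $R$. It gives $\cE(\vartheta R)\le\frac12\cE(2R)$. Hence for all large $R$,
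\[
\cE(R)\le2^{-j}\cE\big((2/\vartheta)^jR\big)\to0\qquad\text{as }j\to\infty.
\]
Thus $n=0$ a.e.\ and $\na c=0$. The equation for $c$ then gives $\pa_tc=0$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

We now work in a setting that contains \eqref{CS} as well as each link of the chain \eqref{FC}. Assume $(\mathbf B)$ and $(\mathbf C)$, and fix $p>d+2$ and $T^*\in(0,\infty]$. Let $n,c,\bfu\in C^{2,1}(\overline\Omega\times[0,T^*))$ satisfy $n\ge0$, $0\le c\le M$ and $\na\cdot\bfu=0$. Suppose that
\begin{equation}\label{gen}
\left\{
\begin{split}
\pa_tn+\bfu\cdot\na n&\le\Delta n-\na\cdot\big(nS(x,c)\na c\big)+\Lambda n,\\
\pa_tc+\bfu\cdot\na c&=D\Delta c-nF(c)+\mathcal R,\qquad|\mathcal R|\le cw+\Lambda|\na c|,
\end{split}
\right.
\end{equation}
with $\pa_\nu n=\pa_\nu c=0$ and $\bfu=0$ on $\pa\Omega$. Here $M,\Lambda>0$ are constants and $0\le w\in L^{p+1}_{\rm ul}$. We put
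\[
m_T:=\sup_{t\le T}\|n(t)\|_{L^1(\Omega)},\qquad U_T:=1+\sup_{t\le T}\|\bfu(t)\|_{L^\infty(\Omega)}.
\]
Constants in this section may depend on the given solution, but not on time.

\subsection{A pointwise estimate}

Fix $t_0\in(0,\min\{1,T^*\})$. Let $H:=nF(c)+|\na n^{p/2}|^{2/(p+1)}$, extended by zero for $x\notin\Omega$. For $z\in\Omega\times[t_0,T^*)$ define
\[
H^*(z):=\sup_{0<r\le\sqrt{t_0}}\Big(r^{-d-2}\iint_{Q_r(z)}H^p\Big)^{\frac1p}.
\]

\begin{lemma}\label{pointwise}
For all $\delta,\eta>0$ there is $C_{\delta,\eta}$ such that
\[
n(z)+|\na c(z)|^2\le\eta H^*(z)+C_{\delta,\eta}U_t^2
\]
at every point $z=(x,t)\in\Omega\times[t_0,T^*)$ with $c(z)\ge\delta$.
\end{lemma}

\begin{proof}
Suppose not. Then there are points $z_j=(x_j,t_j)$ with $c(z_j)\ge\delta$ and
\begin{equation}\label{contra}
r_j^{-2}:=n(z_j)+|\na c(z_j)|^2>\eta H^*(z_j)+jU_{t_j}^2.
\end{equation}
In particular $r_j\to0$. We pass to subsequences without comment, and assume $x_j\to x_\infty\in\overline\Omega$.

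\medskip
\textbf{Step 1}: Rescaling.

For $y\in\Omega_j:=(\Omega-x_j)/r_j$ and $-t_0r_j^{-2}<s\le0$, set
\[
(n_j,c_j,\bfu_j,w_j,H_j)(y,s):=(r_j^2n,\,c,\,r_j\bfu,\,r_j^2w,\,r_j^2H)(x_j+r_jy,\,t_j+r_j^2s).
\]
These functions satisfy a system of the form \eqref{gen} with the matrix $S(x_j+r_jy,c_j)$. The constant $\Lambda$ becomes $r_j^2\Lambda$ in the first line and $r_j\Lambda$ in the second. Moreover, $H_j=n_jF(c_j)+|\na n_j^{p/2}|^{2/(p+1)}$. By \eqref{contra}, for each $R$ and all large $j$,
\begin{equation}\label{norm}
n_j(0,0)+|\na c_j(0,0)|^2=1,\qquad\iint_{Q_R^{\Omega_j}}H_j^p\le\eta^{-p}R^{d+2},\qquad|\bfu_j|\le j^{-\frac12}.
\end{equation}
Also $\iint_{Q_R^{\Omega_j}}w_j^{p+1}\le Cr_j^{2p-d}\to0$.

If $\operatorname{dist}(x_j,\pa\Omega)/r_j\to\infty$, the domains $\Omega_j$ exhaust $\HH:=\R^d$. Otherwise $x_\infty\in\pa\Omega$, and they converge to a half-space $\HH$ with outer normal $\nu(x_\infty)$ and $0\in\overline\HH$. In that case $\pa\Omega_j$ is locally a graph over $\pa\HH$ that tends to zero in $C^2_{\rm loc}$. We flatten it by the corresponding shear, which tends to the identity in $C^2_{\rm loc}$, and in this way regard the rescaled functions as functions on $\HH$.

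By \eqref{norm} and Lemma \ref{linear}(i), $c_j$ is bounded in $W^{2,1}_p(Q_R^\HH)$ for every $R$, and
\[
(c_j,\na c_j)\to(\bar c,\na\bar c)\qquad\text{locally uniformly in }\overline\HH\times(-\infty,0].
\]
The limit satisfies $0\le\bar c\le M$, $\bar c(0,0)\ge\delta$ and $\pa_s\bar c\le D\Delta\bar c$, with $\pa_\nu\bar c=0$ on $\pa\HH$. If $\HH$ is a half-space, we extend $\bar c$ to $\R^d$ by even reflection. In both cases \eqref{mean} holds for $\bar c$.

\medskip
\textbf{Step 2}: Polynomial growth of the density.

Choose $K\ge1$ such that $M\int_{|y|>K}G_D(y,1)\,dy\le\delta/4$. From \eqref{mean} at the origin we obtain, for $s<0$,
\[
\delta\le\frac\delta2+\frac\delta4+\frac M{(4\pi D|s|)^{d/2}}\,\Big|\big\{y\in B_{K\sqrt{|s|}}:\ \bar c(y,s)>\delta/2\big\}\Big|.
\]
For small $|s|$ we use instead that $\bar c>\delta/2$ near $(0,0)$. Reflecting a point into $\HH$ does not increase its distance from the origin. Hence there is $\kappa_0>0$ such that, for all $R\ge1$ and $s\in(-R^2,0)$, the set
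\[
\Sigma_s:=\{y\in B_{KR}\cap\HH:\ \bar c(y,s)>\delta/2\}
\]
has measure at least $\kappa_0$.

The Poincar\'e inequality on the convex set $B_{KR}\cap\HH$ now gives, for $\varphi\ge0$,
\[
\int_{B_{KR}\cap\HH}\varphi\le CR^{d+1}\Big(\int_{B_{KR}\cap\HH}|\na\varphi|+\int_{\Sigma_s}\varphi\Big).
\]
We apply this to $\varphi=n_j^{p/2}(\cdot,s)$. For fixed $R$ and large $j$ we have $c_j(\cdot,s)\ge\delta/4$ on $\Sigma_s$ for all $s\in(-R^2,0)$, so that $n_j\le CH_j$ there. Furthermore $|\na n_j^{p/2}|\le H_j^{(p+1)/2}$. Both integrands on the right are thus at most $C(1+H_j^p)$. Integrating in $s$ and using \eqref{norm}, we find
\begin{equation}\label{poly}
\limsup_{j\to\infty}\iint_{Q_R^\HH}n_j^{p/2}\le CR^{2d+3}\qquad\text{for all }R\ge1,
\end{equation}
with $C$ independent of $R$.

\medskip
\textbf{Step 3}: Passage to the limit.

The drifts $S\na c_j+\bfu_j$ are locally bounded, uniformly in $j$, and are tangential on $\pa\Omega_j$. By \eqref{poly} and Lemma \ref{linear}(ii), for every $R$,
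\[
n_j\rightharpoonup\bar n\ \text{ weakly-$*$ in }L^\infty(Q_R^\HH),\qquad\na n_j\rightharpoonup\na\bar n\ \text{ weakly in }L^2(Q_R^\HH).
\]
Both relations in \eqref{gen} are linear in $n_j$, with coefficients that converge locally uniformly. Thus $\pa_s\bar c=D\Delta\bar c-\bar nF(\bar c)$ in $\HH$, and
\[
\iint_{\HH\times(-\infty,0)}\Big(-\bar n\,\pa_s\varphi+\big(\na\bar n-\bar nS(x_\infty,\bar c)\na\bar c\big)\cdot\na\varphi\Big)\le0
\]
for all $0\le\varphi\in C_c^\infty(\R^d\times(-\infty,0))$.

In the half-space case, $(\mathbf C)$ shows that $S(x_\infty,\cdot)$ commutes with the reflection $I-2\nu\otimes\nu$. We extend $\bar n$ evenly, and apply the last inequality to the sum of $\varphi$ and its mirror image. This gives the same inequality on all of $\R^d$.

So $(\bar n,\bar c)$ is an ancient subsolution, and it satisfies \eqref{growth} by \eqref{poly}. Since $\bar c(0,0)\ge\delta$, Theorem \ref{liouville} shows that $\bar n=0$ and that $\bar c$ is constant. Hence $\na c_j(0,0)\to0$ and $\|n_j\|_{L^1(Q_2^{\Omega_j})}\to0$. Lemma \ref{linear}(ii) then gives $n_j(0,0)\to0$, which contradicts \eqref{norm}.
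\end{proof}

\subsection{The weighted $L^p$ estimate}

With Lemma \ref{pointwise} we can close the weighted estimate for arbitrary $M$.

\begin{proposition}\label{Lp}
There is $C>0$ such that
\begin{equation}\label{Lpest}
\int_\Omega n^p(\cdot,T)\le C\big(m_T^p+U_T^{2p+2}\big)\qquad\text{for all }T\in(0,T^*).
\end{equation}
If $m_T$ and $U_T$ remain bounded as $T\to T^*$, then $n$ and $\na c$ are bounded in $\Omega\times(0,T^*)$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: The differential inequality.

Let $L$ be the maximum of $|S|$ on $\overline\Omega\times[0,M]$, and set
\[
g(c):=e^{(\beta c)^2},\qquad\beta^2:=\frac{1+p^2L^2}D,\qquad y(t):=\int_\Omega n^pg(c).
\]
When we differentiate $y$, the transport terms cancel and all boundary terms vanish. We obtain
\begin{align*}
y'\le{}&-p(p-1)\int_\Omega gn^{p-2}|\na n|^2+p\int_\Omega\big((1+D)g'+(p-1)Lg\big)n^{p-1}|\na n||\na c|\\
&+\int_\Omega(pLg'-Dg'')n^p|\na c|^2-\int_\Omega g'Fn^{p+1}+\int_\Omega g'n^p|\mathcal R|+p\Lambda y.
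\end{align*}
By \eqref{Flin} and Young's inequality,
\[
g'n^p|\mathcal R|\le\tfrac12g'Fn^{p+1}+Cw^{p+1}+n^p|\na c|^2+Cn^p.
\]
Applying Young's inequality to the mixed term as well, we arrive at
\begin{equation}\label{w1}
\begin{split}
&y'+\frac{p(p-1)}2\int_\Omega gn^{p-2}|\na n|^2+\frac12\int_\Omega g'Fn^{p+1}\\
&\qquad\le\int_\Omega\Xi(c)n^p|\na c|^2+C\int_\Omega\big(n^p+w^{p+1}\big),
\end{split}
\end{equation}
where
\[
\Xi:=\frac{p\big((1+D)g'+(p-1)Lg\big)^2}{2(p-1)g}+pLg'+1-Dg''.
\]
Since $\Xi(0)=\frac12p(p-1)L^2+1-2D\beta^2<0$, there is $\delta>0$ with $\Xi\le0$ on $[0,\delta]$.

We have $g'(c)\ge2\beta^2c\ge F(c)^p/C$ on $[0,M]$. Hence the two integrals on the left of \eqref{w1} control $\int_\Omega H^{p+1}$. Moreover, for every $\ep>0$ the Gagliardo-Nirenberg inequality gives
\[
\int_\Omega n^p\le\ep\int_\Omega|\na n^{\frac p2}|^2+C_\ep\|n\|_{L^1(\Omega)}^p.
\]
Therefore there are $\kappa,C_1>0$ such that
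\begin{equation}\label{w2}
y'+y+\kappa\int_\Omega H^{p+1}\le C_1\int_{\{c\ge\delta\}}\big(n+|\na c|^2\big)^{p+1}+C_1m_t^p+C_1\int_\Omega w^{p+1}.
\end{equation}

\medskip
\textbf{Step 2}: Absorption of the error term.

It suffices to consider $T\in(t_0,T^*)$. Let $\widetilde H:=e^{t/(p+1)}H\,\mathbf 1_{\{0<t<T\}}$. The cylinders in the definition of $H^*$ have height at most one. Hence $e^{t/(p+1)}H^*\le C\big(\mathcal M(\widetilde H^p)\big)^{1/p}$ in $\Omega\times(t_0,T)$. Lemma \ref{maximal} with $s=\frac{p+1}p$ yields
\begin{equation}\label{w3}
\int_{t_0}^Te^t\int_\Omega(H^*)^{p+1}\le C_2\int_0^Te^t\int_\Omega H^{p+1},
\end{equation}
with $C_2=C_2(d,p)$. The right-hand side is finite, and its part over $(0,t_0)$ is a fixed constant.

Choose $\eta>0$ so small that $2^pC_1C_2\eta^{p+1}\le\kappa$. By Lemma \ref{pointwise},
\[
\big(n+|\na c|^2\big)^{p+1}\le2^p\eta^{p+1}(H^*)^{p+1}+CU_T^{2p+2}\qquad\text{on }\{c\ge\delta\}\cap\{t_0\le t\le T\}.
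\]
We multiply \eqref{w2} by $e^t$ and integrate over $(t_0,T)$. By \eqref{w3}, the term containing $H^*$ is absorbed by the left-hand side, up to a constant. Since $w\in L^{p+1}_{\rm ul}$, we are left with
\[
e^Ty(T)\le C+Ce^T\big(1+m_T^p+U_T^{2p+2}\big).
\]
As $g\ge1$ and $U_T\ge1$, this proves \eqref{Lpest}.

\medskip
\textbf{Step 3}: Pointwise bounds.

If $m_T$ and $U_T$ are bounded, then $nF(c)+Mw\in L^p_{\rm ul}$. We apply Lemma \ref{linear} on cylinders of a fixed small size whose tops lie in $\overline\Omega\times[t_0/2,T^*)$. Part (i) bounds $\na c$, and part (ii) then bounds $n$ for $t\ge t_0$. On $[0,t_0]$ both are bounded by continuity.
\end{proof}

\section{Global existence of classical solutions}\label{sec:global}

We consider the maximal solutions of Lemma \ref{local}. After moving the time origin slightly forward, we may assume that they are of class $C^{2,1}$ in $\overline\Omega\times[0,T^*)$.

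\begin{proof}[Proof of Theorem \ref{chain}]
Suppose that all the masses $\|v_i(t)\|_{L^1(\Omega)}$ are bounded on $(0,T^*)$. We show that all $v_i$ and $\na v_i$ are then bounded in $\Omega\times(0,T^*)$. By Lemmas \ref{local} and \ref{basic}(i), this excludes $T^*<\infty$ and also gives the asserted uniform bound.

\medskip
\textbf{Step 1}: Regularity of the lower levels.

Let $0\le k\le\ell+1$, and assume that $v_0,\dots,v_k$ are bounded. We claim that
\begin{equation}\label{lower}
\na v_i\in L^\infty(\Omega\times(0,T^*)),\qquad\Delta v_i\in L^s_{\rm ul}\qquad\text{for all }i<k\text{ and }s<\infty.
\end{equation}
For $i=0$, the function $\pa_tv_0-D_0\Delta v_0$ is bounded, so Lemma \ref{linear}(i) on cylinders of fixed size gives the claim. If $1\le i<k$ and the claim holds for $i-1$, then
\[
|\pa_tv_i-D_i\Delta v_i|\le C|\na v_i|+C\big(1+|\Delta v_{i-1}|\big),
\]
and the same lemma gives it for $i$.

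\medskip
\textbf{Step 2}: Boundedness of the next level.

Let $0\le k\le\ell-1$, and assume that $v_0,\dots,v_k$ are bounded. Put $n=v_{k+1}$ and $c=v_k$. Dropping the nonpositive terms in the equation for $n$, we have
\[
\pa_tn\le D_{k+1}\Delta n-\chi_{k+1}\na\cdot(n\na c)+Cn,\qquad\pa_tc=D_k\Delta c-nF_{k+1}(c)+\mathcal R.
\]
If $k=0$, then $\mathcal R=f(c)$ and $|\mathcal R|\le Cc$. If $k\ge1$, then
\[
\mathcal R=-\chi_k\na v_{k-1}\cdot\na c+c\,\big(-\chi_k\Delta v_{k-1}+\gamma_kF_k(v_{k-1})-h_k(c)\big).
\]
By \eqref{lower}, in both cases $|\mathcal R|\le cw+C|\na c|$ with $w\in L^s_{\rm ul}$ for all $s<\infty$.

In the time variable $D_{k+1}t$, this is a system of the form \eqref{gen} with
\[
\bfu=0,\qquad D=\frac{D_k}{D_{k+1}},\qquad F=\frac{F_{k+1}}{D_{k+1}},\qquad S=\frac{\chi_{k+1}}{D_{k+1}}\,I.
\]
Assumption $(\mathbf A)$ gives $(\mathbf B)$ and $(\mathbf C)$ with $\chi\equiv1$. Proposition \ref{Lp} shows that $v_{k+1}$ is bounded.

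Since $v_0$ is bounded, induction on $k$ bounds $v_0,\dots,v_\ell$. Step 1 with $k=\ell+1$ then bounds all the gradients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stokes}]
By Lemma \ref{basic}(ii), the solution satisfies \eqref{gen} with $\mathcal R=0$ and constant $m_T$. In the fluid-free case $U_T=1$, and the assertion follows from Proposition \ref{Lp} and Lemma \ref{local}.

For the coupled system with $d=3$, take $p=15$ and $X_T:=\sup_{t\le T}\|n(t)\|_{L^{15}(\Omega)}$. Interpolation with the conserved mass gives $\|n\|_{L^{7/4}}\le C\|n\|_{L^{15}}^{45/98}$. Thus $U_T\le C(1+X_T^{45/98})$ by \eqref{fluid}, and \eqref{Lpest} becomes
\[
X_T^{15}\le CU_T^{32}\le C\big(1+X_T^{720/49}\big).
\]
Since $\frac{720}{49}<15$, both $X_T$ and $U_T$ are bounded on $(0,T^*)$. Proposition \ref{Lp} now bounds $n$ and $\na c$, and \eqref{fluid} bounds $\mathcal A^{7/8}\bfu$ in $L^2(\Omega)$. By Lemma \ref{local}, $T^*=\infty$, and all these bounds are uniform in time.
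\end{proof}

\end{document}
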